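\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cont}{\mathfrak c}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Sharp Hypotheses for Rationalized Evaluation Subgroups]
{Sharp Hypotheses for the Description of Rationalized Evaluation
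Subgroups by Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f\colon X\to Y$ be a map of simply connected complexes of finite
type, with $X$ finite. Lupton and Smith expressed the rational homotopy
groups of $\map(X,Y;f)$, and the evaluation homomorphism, through
derivations of Sullivan models. We remove all hypotheses on $Y$, and we
replace the hypotheses on $X$ by a compression condition that holds for
every finite complex and for many infinite ones. For simply connected $X$
this condition is also necessary, even for the formula for the evaluation
subgroups in a single degree. When $X$ has finite category, we reduce it
to the finiteness of the order of one suspension. We also treat one map at
a time. If $X$ is countable and the higher homotopy groups of $Y$ are
finitely generated, then derivations compute the $n$th rational homotopy
group exactly when that group is finite dimensional and there are no
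phantom classes in degree $n-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a based map $f\colon X\to Y$ of connected CW complexes, and the
component $\map(X,Y;f)$ of $f$ in the space of unbased maps. Evaluation at
the basepoint, $\omega\colon\map(X,Y;f)\to Y$, carries
$\pi_n(\map(X,Y;f))$ onto the \emph{evaluation subgroup} $G_n(Y,X;f)$ of
$\pi_n(Y)$. The main theorem of Lupton and Smith \cite[Th.2.1]{LS} gives
isomorphisms
\begin{equation}\label{eq:LS}
\pi_n\big(\map(X,Y;f)\big)\otimes\Q\cong
H_n\big(\Der(\M_Y,\M_X;\M_f)\big),\qquad n\geq2,
\end{equation}
compatible with evaluation and with composition by $f$. Here
$\M_f\colon\M_Y\to\M_X$ is the minimal model of $f$. The spaces are
assumed simply connected and of finite type, and $X$ is assumed finite.

We determine how far these hypotheses can be relaxed. To every map $f$ we
attach a complex of derivations $\Der(f)$, whose homology is the right side
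of \eqref{eq:LS} in the setting of \cite{LS}, and natural homomorphisms
\[
\Phi_n\colon\pi_n\big(\map(X,Y;f)\big)\otimes\Q\longrightarrow
H_n\big(\Der(f)\big),\qquad n\geq 2.
\]
One would like $\Phi_n$ to be an isomorphism with no hypotheses at all. It
turns out that none is needed on $Y$, but that one is needed on $X$. Call
$X$ \emph{$n$-compressible} if, for some based map $\nu\colon S^n\to S^n$
of non-zero degree and some finite subcomplex $K\subseteq X$, the self-map
$\nu\times1$ of $S^n\times X$ can be deformed, relative to $*\times X$,
into $(*\times X)\cup(S^n\times K)$. Finite complexes have this property,
whatever their fundamental group. So do many complexes with homology in
infinitely many degrees.

Our results are arranged as follows. In Section~\ref{sec:der} we prove
that $\Phi_k$ is an isomorphism for all $k\geq n$ whenever $X$ is
$n$-compressible (Theorem~\ref{thm:main}). The target is arbitrary: it
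need not be nilpotent or of finite type. In Section~\ref{sec:converse} we
prove the converse for every simply connected CW complex $X$
(Theorem~\ref{thm:converse}). In fact, $X$ is $n$-compressible as soon as
derivations give the correct evaluation subgroups in the one degree $n$,
for all simply connected targets. Thus $2$-compressibility is exactly the
condition that replaces finiteness in \cite[Th.2.1]{LS}.

A particular map may behave well although its domain is not compressible.
Section~\ref{sec:one map} gives a necessary and sufficient condition on
$f$, when $X$ is countable and the higher homotopy groups of $Y$ are
finitely generated (Theorem~\ref{thm:rank}). It shows that \eqref{eq:LS}
can fail for an infinite complex of finite type only if some homotopy
group of the function space has the cardinality of the continuum. In
Section~\ref{sec:examples} we give examples, and a simpler form of
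compressibility for spaces of finite Lusternik--Schnirelmann category
(Theorem~\ref{thm:cat}). The DG algebra homotopy theory that we need is
in an appendix.

Earlier work divides into three groups. The first concerns algebraic
models. Block and Lazarev \cite{BL} described the homotopy groups of
spaces of maps between nilpotent rational spaces by Andr\'e--Quillen
cohomology. Buijs and Murillo \cite{BM} extended \eqref{eq:LS}, together
with Whitehead products, to $X$ finite nilpotent and $Y$ nilpotent of
finite type. Berglund \cite{Be} modelled $\map(X,Y_\Q)$ for any connected
$X$, with $Y$ nilpotent of finite rational type. Recently Campos and
Fuentes \cite{CF} modelled $\map(X,\Q_\infty Y)$ for arbitrary $X$ and
$Y$, where $\Q_\infty$ is Bousfield--Kan completion. These last two results
concern maps into a rationalized or completed target. The homotopy groups
of such a function space need not be the rationalized homotopy groups of
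$\map(X,Y)$, if $X$ is infinite or $Y$ is not nilpotent. Models that retain
the fundamental group were developed in \cite{BS,GHT,Pr}. Our
Proposition~\ref{prop:model} combines that point of view with the
square-zero extensions used in \cite{BL,LS}, and its form will not
surprise experts.

The second group concerns localization. For a finite domain, function
spaces commute with localization of a nilpotent target
\cite[Ch.II]{HMR}, and section spaces commute with fibrewise localization
\cite{Mo}. Our Lemma~\ref{lem:finite} is a case of the latter result. The
third group concerns infinite domains. Phantom maps are a well-known
source of failures of localization \cite{McG,Za}, and we use the standard
${\lim}^1$ and $\Ext$ techniques of that subject in
Section~\ref{sec:one map}. Closest in spirit to our converse is a theorem
of Smrekar \cite{Sm}: a connected complex $X$ with finitely presented
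fundamental group is finitely dominated if and only if $\map(X,Y)$ has CW
type for every complex $Y$. For rationalization the class of admissible
domains is strictly larger, and we know of no earlier characterization of
it.

We fix some notation. Unless otherwise stated, $X$ and $Y$ are based
connected CW complexes, and homology is integral. We write
$\Pi_n(X,Y;f)$, or just $\Pi_n(X,Y)$, for $\pi_n(\map(X,Y),f)$. Its
elements are homotopy classes, relative to $*\times X$, of maps
$S^n\times X\to Y$ that extend $f$. An \emph{algebra} is a non-negatively
graded commutative DG algebra over $\Q$, and we use the model structure of
\cite{BG}. The algebra of polynomial forms on $Z$ is $A(Z)$. The
\emph{rank} of an abelian group $G$ is $\dim(G\otimes\Q)$, and
$\cont=2^{\aleph_0}$. For standard rational homotopy theory see
\cite{FHT}.

\section{Derivation Spaces for an Arbitrary Target}\label{sec:der}

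For an algebra $B$ and a DG $B$-module $C$, let $\Der(B,C)$ be the chain
complex of derivations $B\to C$. An element $\theta$ of degree $k\in\Z$
lowers degrees by $k$, and $\delta\theta=d\theta-(-1)^k\theta d$. Fix a
functorial cofibrant replacement $\M(Z)\to A(Z)$ for simplicial sets $Z$.

In making the next definition we replace spaces by their singular
complexes. Let $Y$ be a based connected Kan complex with fundamental group
$\Gamma$ and universal cover $\widetilde Y$. For a map
$g\colon K\to\widetilde Y$ from a finite simplicial set, put
\[
\D(g)=\colim_{Z}\ \Der\big(\M(Z),A(K)\big).
\]
Here $Z$ runs through the finite connected simplicial subsets of
$\widetilde Y$ containing $g(K)$, and $\M(Z)$ acts through
$\M(Z)\to A(Z)\to A(K)$.

\begin{definition}\label{def:der}
Let $f\colon X\to Y$ be a map from any simplicial set, and let
$\tilde f\colon\widetilde X=X\times_Y\widetilde Y\to\widetilde Y$ cover
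it. The \emph{derivation complex of $f$} is the complex of invariants
\[
\Der(f)=\Big(\lim_{K}\ \D(\tilde f|_K)\Big)^{\Gamma},
\]
where $K$ runs through the finite simplicial subsets of $\widetilde X$.
\end{definition}

This complex is contravariant in $X$ and covariant for based maps of $Y$.
Restriction to the basepoint gives a chain map
$\varepsilon_*\colon\Der(f)\to\Der(y_0)$, where $y_0\colon *\to Y$. The
limit and colimit serve only to dispense with finite type, as part (3) of
the following result shows. The proof is in the appendix.

\begin{proposition}\label{prop:model}
\begin{enumerate}
\item There is a natural map $\rho\colon Y\to Y_0$ that induces an
isomorphism on $\pi_1$ and rationalization on all higher homotopy groups.
\item For all $f\colon X\to Y$ and $n\geq2$ there is an isomorphism
$\Pi_n(X,Y_0;\rho f)\cong H_n(\Der(f))$, natural in $X$ and $Y$.
\item Suppose that $H_*(\widetilde Y;\Q)$ has finite type. Let $B$ be a
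cofibrant algebra with an action of $\Gamma$, and let
$B\to A(\widetilde Y)$ be an equivariant quasi-isomorphism. Then
\[
H_n(\Der(f))\cong H_n\big(\Der(B,A(\widetilde X))^\Gamma\big),
\qquad n\geq2.
\]
If $X$ and $Y$ are simply connected of finite type, this is
$H_n(\Der(\M_Y,\M_X;\M_f))$. These identifications respect evaluation.
\end{enumerate}
\end{proposition}

In particular $\Pi_n(X,Y_0)$ is a rational vector space, and
$H_n(\Der(y_0))=\pi_n(Y)\otimes\Q$. We define $\Phi_n$ to be the map
induced by $\rho$:
\[
\Phi_n\colon\Pi_n(X,Y;f)\otimes\Q\longrightarrow
\Pi_n(X,Y_0;\rho f)\cong H_n(\Der(f)).
\]

It is convenient to restate compressibility. For a based cellular map
$j\colon L\to X$ of connected complexes, let
\[
W_L=X\cup_j(S^n\times L),
\]
where $*\times L$ is attached to $X$ by $j$. Let $i\colon X\to W_L$ be the
inclusion, and $w\colon W_L\to S^n\times X$ the obvious map. The identity
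of $S^n\times X$ represents a class
$\iota\in\Pi_n(X,S^n\times X;wi)$. A finite complex maps into a finite
subcomplex of $X$, so the following agrees with the definition in the
introduction.

\begin{definition}\label{def:comp}
Let $n\geq2$. The complex $X$ is \emph{$n$-compressible} if there are a
finite connected complex $K$, a map $j\colon K\to X$, a class
$c\in\Pi_n(X,W_K;i)$ and an integer $N\neq0$ with $w_*c=N\iota$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be $n$-compressible, and let $f\colon X\to Y$ be a based map to any
connected CW complex. Then $\Phi_k$ is an isomorphism for each $k\geq n$.
These isomorphisms identify the square
\[
\xymatrix{
\pi_k\big(\map(X,X;1)\big)\otimes\Q\ar[r]^{(f_*)_\#}\ar[d]_{\omega_\#}&
\pi_k\big(\map(X,Y;f)\big)\otimes\Q\ar[d]^{\omega_\#}\\
\pi_k(X)\otimes\Q\ar[r]_{f_\#}&\pi_k(Y)\otimes\Q}
\]
with the square
\[
\xymatrix{
H_k\big(\Der(1_X)\big)\ar[r]\ar[d]_{H(\varepsilon_*)}&
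H_k\big(\Der(f)\big)\ar[d]^{H(\varepsilon_*)}\\
H_k\big(\Der(x_0)\big)\ar[r]&H_k\big(\Der(y_0)\big).}
\]
\end{theorem}

A finite complex is $2$-compressible: take $K=X$ and $N=1$. So the theorem
contains \cite[Th.2.1]{LS}. Taking images in the right-hand columns gives
the following.

\begin{corollary}\label{cor:eval}
Under the hypotheses of Theorem~\ref{thm:main}, for each $k\geq n$,
\begin{equation}\label{eq:eval}
G_k(Y,X;f)\otimes\Q=
\im\big\{H(\varepsilon_*)\colon H_k(\Der(f))\to\pi_k(Y)\otimes\Q\big\}.
\end{equation}
\end{corollary}

\begin{remark}
There is also a statement in degree one for finite $X$ and arbitrary $Y$.
The kernel of $\omega_\#\colon\Pi_1(X,Y;f)\to\pi_1(Y)$ is the fundamental
group of the space of lifts of $X\to B\Gamma$ to $Y$. This is a space of
sections of a fibration with simply connected fibre. By \cite{Mo} the
kernel is therefore nilpotent, and its rationalization is the corresponding
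kernel for $Y_0$. The argument in the appendix puts the latter in bijection
with $H_1(\Der(f))$.
\end{remark}

The proof of the theorem starts from the finite case.

\begin{lemma}\label{lem:finite}
If $K$ is a finite complex, then $\Phi_k$ is an isomorphism for every map
$K\to Y$ and every $k\geq2$.
\end{lemma}

\begin{proof}
This is clear if $K$ is discrete. If $K=K'\cup e^m$ with $m\geq1$, the
fibre of $\map(K,Y)\to\map(K',Y)$ containing the given map is equivalent to
$\Omega^mY$. We obtain an exact sequence of abelian groups
\[
\Pi_{k+1}(K',Y)\to\pi_{k+m}(Y)\to\Pi_k(K,Y)\to\Pi_k(K',Y)\to\pi_{k+m-1}(Y),
\]
natural in $Y$. As $k+m-1\geq2$, induction and the five lemma apply to the
comparison with $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $K$, $j$, $N$ and a representative $c\colon S^n\times X\to W_K$ as
in Definition~\ref{def:comp}. A point $\alpha$ of $\Omega^n(\map(K,Y),fj)$
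is a map $S^n\times K\to Y$ extending $fj$. Together with $f$ it defines
$\hat\alpha\colon W_K\to Y$. The rule $\alpha\mapsto\hat\alpha c$ gives a
map
\[
s\colon\Omega^n(\map(K,Y),fj)\longrightarrow\Omega^n(\map(X,Y),f)
\]
that commutes with composition by maps out of $Y$. Let $r$ be restriction
along $j$. Then $sr(\beta)=\beta wc$, so $sr$ is homotopic to the $N$th
power map. In particular $s$ preserves the components of the basepoints.
These components are simple spaces. Thus for every $k\geq n$ we obtain a
function
\[
s\colon\Pi_k(K,Y)\to\Pi_k(X,Y),\qquad sr=N,
\]
that is natural in $Y$. We do not need $s$ to be additive when $k=n$. Note
that $s(0)=sr(0)=0$.

Suppose $\beta\in\Pi_k(X,Y)$ has $\rho_*\beta=0$. By
Lemma~\ref{lem:finite}, $r(m\beta)=0$ for some $m\neq0$. Hence
$Nm\beta=s(0)=0$, and $\Phi_k$ is injective. Next let
$\gamma\in\Pi_k(X,Y_0)$. By the same lemma, $r(m\gamma)=\rho_*\alpha$ for
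some $m\neq0$ and $\alpha\in\Pi_k(K,Y)$. Then
\[
\rho_*s(\alpha)=s(\rho_*\alpha)=sr(m\gamma)=Nm\gamma,
\]
and $\Phi_k$ is surjective. The assertion about the squares follows from
the naturality in Proposition~\ref{prop:model}, applied to the maps
$*\to X$ and $f$.
\end{proof}

\section{Necessity of the Compression Condition}\label{sec:converse}

\begin{theorem}\label{thm:converse}
Let $X$ be a simply connected CW complex, and let $n\geq2$. The following
are equivalent:
\begin{enumerate}
\item $X$ is $n$-compressible.
\item $\Phi_k$ is an isomorphism for every map $f\colon X\to Y$ and every
$k\geq n$.
\item Formula \eqref{eq:eval} holds with $k=n$ for every map
$f\colon X\to Y$ with $Y$ simply connected.
\end{enumerate}
If $X$ has finite type, it suffices in {\rm(3)} to consider $Y$ of finite
type.
\end{theorem}

Only (3) $\Rightarrow$ (1) remains to be proved. We will test (3) on a
single map $i\colon X\to W_L$. It yields a class $c$ about which we know
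only its restriction to the basepoint of $X$. We must show both that $L$ is
finite and that $c$ can be corrected to a compression.

For the moment let $X$ be any connected complex. Let
$u\colon S^n\times X\to S^n$ be the projection, and write $\Omega^n_0S^n$
for the degree zero component of $\Omega^nS^n$. We have
\begin{gather*}
\Pi_n(X,S^n\times X;wi)=\Pi_n(X,S^n;*)\oplus\Pi_n(X,X;1),\qquad
\iota=(u,0),\\
\Pi_n(X,S^n;*)=[S^n\wedge X_+,S^n]=\Z u\oplus[X,\Omega^n_0S^n].
\end{gather*}
For $c\in\Pi_n(X,W_L;i)$ write $w_*c=(g,h)$. The \emph{degree} of $c$ is
the coefficient of $u$ in $g$. Equivalently, it is the degree of the
composite of $\omega_\#c$ with $uw\colon W_L\to S^n$. Replacing $c$ by
$c-i_*h$ leaves $g$ unchanged and makes $h$ zero. We then say that $c$ is
\emph{normalized}.

\begin{lemma}\label{lem:homology}
Suppose $\Pi_n(X,W_L;i)$ contains a class of degree $N$. Then
$N\cdot H_*(X)\subseteq j_*H_*(L)$. For every abelian group $G$, the
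integer $N$ annihilates the kernel of $j^*\colon H^*(X;G)\to H^*(L;G)$.
\end{lemma}

\begin{proof}
Take $c$ normalized. As a self-map of the pair $(S^n\times X,*\times X)$,
the composite $wc$ is homotopic to $(g,\mathrm{pr})$, where $\mathrm{pr}$
is the projection to $X$. It multiplies the generator $a$ of
$H^n(S^n\times X,*\times X)\cong\Z$ by $N$. The isomorphisms
$x\mapsto a\cup\mathrm{pr}^*x$ and $z\mapsto\mathrm{pr}_*(a\cap z)$ now
show that it acts as $N$ on all homology and cohomology of the pair. On the
other hand it factors through $w\colon(W_L,X)\to(S^n\times X,*\times X)$,
which induces $j_*$ and $j^*$ with a shift of degree by $n$.
\end{proof}

We use the exponent theorem of James and Toda in its form for loop spaces:
if $m$ is odd and $p$ is a prime, then for some $r$ the $p^r$th power map
of $(\Omega^m_0S^m)_{(p)}$ is null-homotopic. See \cite{Co,Ne}, and
\cite{CMN2} for the best exponent at odd primes. In the case $n=2$ of
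Theorem~\ref{thm:converse} only the trivial case $m=1$ is needed.

\begin{lemma}\label{lem:torsion}
Let $m$ be odd. Suppose there are $N\neq0$ and $d$ such that
$N\cdot H^k(X;G)=0$ for all $k>d$ and all abelian groups $G$. Then
$[X,\Omega^m_0S^m]$ is a torsion group.
\end{lemma}

\begin{proof}
For $m=1$ the group is zero. For $m\geq3$, the $m$-connected cover of $S^m$
has finite homotopy groups. Hence $\Omega_0^mS^m$ is, as a loop space, the
product of its localizations at the primes dividing $N$ and a space $Z$
whose homotopy groups are finite of order prime to $N$. The exponent
theorem deals with the first factors.

If $x\in[X,Z]$ lifts to the $(k-1)$-connected cover of $Z$, then
$|\pi_k(Z)|\cdot x$ lifts to the $k$-connected cover. So a non-zero
multiple of any $x$ lifts to the $d$-connected cover. For $k>d$ the group
$H^k(X;\pi_k(Z))$ is annihilated by two coprime integers, and so is zero.
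By obstruction theory the lift is null-homotopic.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $j\colon K\to X$ be a map of connected complexes, with $K$ finite. If
$\Pi_n(X,W_K;i)$ contains a class of non-zero degree, then $X$ is
$n$-compressible.
\end{proposition}

\begin{proof}
Let $c$ be normalized of degree $N\neq0$, with $w_*c=(g,0)$. By
Lemma~\ref{lem:homology}, the hypothesis of Lemma~\ref{lem:torsion} holds
with $d=\dim K$. If $n$ is odd, then $M(g-Nu)=0$ for some $M\neq0$, and so
$w_*(Mc)=MN\iota$.

Suppose $n$ is even. Let $\tau_0$ be a based self-map of $S^{n-1}$ of
degree $-1$, and put $\tau=\Sigma\tau_0$. Then $\tau\times1$ induces a
self-map of $W_K$ fixing $X$, which we also call $\tau$. The class
$c'=c-\tau_*c$ has degree $2N$, and $w_*c'=(g-\tau_*g,0)$. Consider the
James fibration
\[
S^{n-1}\xrightarrow{\ E\ }\Omega S^n\xrightarrow{\ H\ }\Omega S^{2n-1},
\]
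which for even $n$ requires no localization. Naturality of $H$ gives
$H\circ\Omega\tau\simeq\Omega\Sigma(\tau_0\wedge\tau_0)\circ H\simeq H$.
Since $S^{n-1}\wedge X_+$ is a suspension, $H$ induces a homomorphism on
$[S^{n-1}\wedge X_+,\Omega S^n]=[S^n\wedge X_+,S^n]$. It annihilates
$g-\tau_*g$. Thus $g-\tau_*g=E_*g'$ for some
\[
g'\in[S^{n-1}\wedge X_+,S^{n-1}]=\Z\oplus[X,\Omega_0^{n-1}S^{n-1}].
\]
The first coordinate of $g'$ is $2N$. The second has finite order $M$, by
Lemma~\ref{lem:torsion}. Therefore $w_*(Mc')=2MN\iota$.
\end{proof}

The complex $L$ comes from the usual construction of a rational cell model
(compare \cite[Sec.9]{FHT}), with control of the image in integral
homology.

\begin{lemma}\label{lem:thin}
Let $X$ be simply connected. Let $\{b_\lambda\}$ be homogeneous elements of
$\widetilde H_*(X)$ that form a basis of $\widetilde H_*(X;\Q)$. There is a
simply connected complex $L$, with one vertex, one further cell $e_\lambda$
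for each $\lambda$, and zero cellular differential, together with a map
$j\colon L\to X$ such that $j_*[e_\lambda]$ is a non-zero integer multiple
of $b_\lambda$.
\end{lemma}

\begin{proof}
Let $L^1$ be a point. Suppose the skeleton $L^{m-1}$ and its map to $X$
have been constructed, and regard this map as an inclusion. Then
$H_k(X,L^{m-1};\Q)=0$ for $k<m$. By the rational relative Hurewicz theorem,
$\pi_m(X,L^{m-1})\to H_m(X,L^{m-1})$ has torsion cokernel.

For each $b_\lambda$ of degree $m$, choose a relative homotopy class whose
Hurewicz image is the image of $k_\lambda b_\lambda$, with
$k_\lambda\neq0$. Use it to attach $e_\lambda$ and to extend $j$. The
attaching map is zero in homology, since $k_\lambda b_\lambda$ is an
absolute class. So $e_\lambda$ is a cycle. Finally
$H_m(X)\to H_m(X,L^{m-1})$ is injective, and hence
$j_*[e_\lambda]=k_\lambda b_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
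Assume (3), and choose a basis $\{b_\lambda\}$ as in Lemma~\ref{lem:thin}.
If it is infinite, select distinct indices $\lambda_1,\lambda_2,\dots$.
Apply the lemma to the basis obtained by replacing each $b_{\lambda_m}$ by
$mb_{\lambda_m}$. If it is finite, apply the lemma to the basis as it
stands.

In either case $j\colon L\to X$ is a rational homology equivalence, and
therefore so is $w\colon W_L\to S^n\times X$. Both of these spaces are
simply connected, so $w$ induces an equivalence
$(W_L)_0\simeq(S^n\times X)_0$. Hence $\rho_*\iota$ comes from
$\Pi_n(X,(W_L)_0)$. It follows that the right side of \eqref{eq:eval}, for
the map $i\colon X\to W_L$, contains an element that maps to the generator
of $\pi_n(S^n)\otimes\Q$. By (3), $\Pi_n(X,W_L;i)$ contains a class of some
degree $N\neq0$.

Suppose the basis is infinite. By Lemma~\ref{lem:homology},
$Nb_{\lambda_m}\in j_*H_*(L)$ for all $m$. But the
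$b_{\lambda_m}$-coordinate of every element of $j_*H_*(L)$ is an integer
divisible by $m$. So every positive integer divides $N$, a contradiction.
Thus $L$ is finite, and Proposition~\ref{prop:degree} gives (1). If $X$ has
finite type, then so does the only target used, namely $W_L$.
\end{proof}

\begin{corollary}\label{cor:homology}
Suppose a simply connected complex $X$ satisfies the conditions of
Theorem~\ref{thm:converse}. Then $N\cdot H_*(X)$ is finitely generated for
some $N\neq0$. If $H_*(X)$ is torsion-free, then $X$ has the homotopy type
of a finite complex.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:homology}. In the
torsion-free case $H_*(X)\cong N\cdot H_*(X)$, and a simply connected
complex with finitely generated total homology is homotopy finite.
\end{proof}

\section{Individual Maps and Phantom Classes}\label{sec:one map}

We now fix $f$, and abbreviate $\Pi_n(X,Y;f)$ to $\Pi_n$. Let
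$\Ph_n\subseteq\Pi_n$ be the subgroup of \emph{phantom classes}, those that
vanish on every finite subcomplex of $X$. For countable $X$ it is abelian
even when $n=1$, by \eqref{eq:milnor} below. No condition is imposed in
this section on the fundamental groups.

\begin{theorem}\label{thm:rank}
Suppose that $X$ is countable and that $\pi_k(Y)$ is finitely generated for
all $k\geq2$. Let $n\geq2$.
\begin{enumerate}
\item The rank of $\Pi_n$ is finite or $\cont$. The group $\Ph_{n-1}$ is
zero or has rank $\cont$.
\item $\Phi_n$ is an isomorphism if and only if $\Pi_n$ has finite rank and
$\Ph_{n-1}=0$.
\item If $\Ph_{n-1}=0$, then formula \eqref{eq:eval} holds for $k=n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For such $X$ and $Y$, the map $\Phi_n$ is an isomorphism whenever $\Pi_n$
and $\Pi_{n-1}$ have fewer than $\cont$ elements. In particular,
\eqref{eq:LS} holds for any map of simply connected complexes of finite
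type for which $\map(X,Y;f)$ has countable homotopy groups.
\end{corollary}

We need two standard facts about abelian groups.

\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item The limit of a tower of finite abelian groups has finite exponent or
has rank $\cont$.
\item If $D$ is countable, torsion-free and not free, then $\Ext(D,\Z)$ has
rank $\cont$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the groups in question have at most $\cont$ elements. In (1), suppose
the limit is a torsion group. By Baire's theorem the kernel of some
non-zero integer is open. It then has finite index, so the limit has finite
exponent. Otherwise the limit contains an infinite procyclic group. Such a
group has $\cont$ elements and a countable torsion subgroup, so it has rank
$\cont$.

In (2), Pontryagin's criterion \cite[Sec.19]{Fu} provides a non-free
subgroup $D'$ of finite rank, and $\Ext(D,\Z)$ maps onto $\Ext(D',\Z)$.
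Write $\Z^r\subseteq D'\subseteq\Q^r$. Then $S=D'/\Z^r$ is an infinite
subgroup of $(\Q/\Z)^r$, and so has unbounded exponent. By (1), the group
$\Ext(S,\Z)=\Hom(S,\Q/\Z)$ has rank $\cont$. Finally, $\Ext(D',\Z)$ is its
quotient by a finitely generated subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Write $X$ as the union of finite subcomplexes
$\{x_0\}=K_0\subseteq K_1\subseteq\cdots$. For $n\geq2$ put
$U^n_k=\Pi_n(K_k,Y)$. These abelian groups are finitely generated, by the
exact sequence in the proof of Lemma~\ref{lem:finite}. For $n\geq1$ the
Milnor sequence \cite[IX.3.1]{BK} reads
\begin{equation}\label{eq:milnor}
1\to{\lim_k}^1\,U^{n+1}_k\to\Pi_n\to\lim_k\Pi_n(K_k,Y)\to1,
\end{equation}
and its first term is $\Ph_n$. For $n\geq2$, let $T_n$ be the limit of the
torsion subgroups of the $U^n_k$, and let
\[
D_n=\colim_k\Hom(U^n_k,\Z).
\]
This is a countable torsion-free group. The telescope of the direct system
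is a free resolution of $D_n$. Dualizing it shows that the tower
$\{U^n_k/\text{torsion}\}$ has limit $\Hom(D_n,\Z)$ and derived limit
$\Ext(D_n,\Z)$. Since ${\lim}^1$ vanishes on towers of finite groups, we
obtain
\[
\Ph_{n-1}\cong\Ext(D_n,\Z),\qquad
0\to T_n\to\lim_kU^n_k\to\Hom(D_n,\Z)\to0.
\]
It also vanishes on towers of finite dimensional vector spaces. So
Lemma~\ref{lem:finite} and the Milnor sequence for $Y_0$ give
$\Pi_n(X,Y_0)=\Hom(D_n,\Q)$. Consequently
\begin{gather}
0\to\Ext(D_{n+1},\Z)\otimes\Q\to\ker\Phi_n\to T_n\otimes\Q\to0
\quad\text{is exact, and}\label{eq:ker}\\
\im\Phi_n=\Hom(D_n,\Z)\otimes\Q\ \subseteq\ \Hom(D_n,\Q).\label{eq:im}
\end{gather}

By Lemma~\ref{lem:groups}, $\Ph_{n-1}$ is zero if $D_n$ is free and has
rank $\cont$ otherwise. By the same lemma and \eqref{eq:ker},
$\ker\Phi_n$ has dimension $0$ or $\cont$. The group $\Hom(D_n,\Z)$ is the
limit of a tower of finitely generated free abelian groups. On replacing
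each term by the image of the limit, the tower becomes surjective. Hence
the limit is a product of countably many copies of $\Z$, and its rank is
finite or $\cont$. This proves (1).

Suppose $\Pi_n$ has finite rank and $\Ph_{n-1}=0$. Then $\ker\Phi_n=0$.
Also $D_n$ is free, and $\Hom(D_n,\Z)$ has finite rank. So $D_n$ is
finitely generated, and $\Phi_n$ is onto by \eqref{eq:im}.

Conversely, suppose $\Phi_n$ is an isomorphism. If $D_n$ contained
infinitely many independent elements $d_1,d_2,\dots$, there would be a
homomorphism $D_n\to\Q$ with $d_m\mapsto1/m$. No non-zero multiple of it is
integer valued, contrary to \eqref{eq:im}. So $D_n$ has finite rank, and
therefore so does $\Pi_n$. A basis of $\Hom(D_n,\Q)$ consisting of integer
valued homomorphisms embeds $D_n$ in some $\Z^r$. Thus $D_n$ is free and
$\Ph_{n-1}=0$. This proves (2).

For (3), note that $U^n_0=\pi_n(Y)$. Evaluation
$\Hom(D_n,\Q)\to\pi_n(Y)\otimes\Q$ is dual to the map
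$\Hom(U^n_0,\Z)\to D_n$. If $D_n$ is free, the image of this map lies in a
finitely generated direct summand. On that summand, any homomorphism
$D_n\to\Q$ agrees with a rational multiple of a homomorphism $D_n\to\Z$.
Hence the two groups in \eqref{eq:im} have the same image under evaluation.
\end{proof}

The condition in degree $n-1$ cannot be omitted. Let $X$ be the rational
$3$-sphere, constructed as a countable telescope, and let $Y=K(\Z,n+3)$.
Then $\Pi_n=\Hom(\Q,\Z)=0$, whereas $H_n(\Der(f))=\Q$. Here
$\Ph_{n-1}=\Ext(\Q,\Z)$.

\section{Examples and a Further Criterion}\label{sec:examples}

We first illustrate Theorem~\ref{thm:main} with a target that is not
nilpotent.

\begin{example}
Let $Y=\mathbb RP^{2m}$. In Proposition~\ref{prop:model}(3) we may take
$B=\Lambda(x_{2m},y_{4m-1})$ with $dy=x^2$, where the generator of
$\Gamma$ negates $x$ and fixes $y$. Let $\Q^-$ be the local system on $X$
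pulled back from the sign representation, and let $e\in H^{2m}(X;\Q^-)$ be
the image of $x$ under $f$. An invariant derivation is determined by an
anti-invariant form $\theta(x)$ and an invariant form $\theta(y)$. So for
any $2$-compressible $X$ and $n\geq2$ there is an exact sequence
\begin{multline*}
H^{2m-n-1}(X;\Q^-)\xrightarrow{\,e\,}H^{4m-n-1}(X;\Q)\to
\pi_n\big(\map(X,Y;f)\big)\otimes\Q\\
\to H^{2m-n}(X;\Q^-)\xrightarrow{\,e\,}H^{4m-n}(X;\Q).
\end{multline*}
The completion $\Q_\infty Y$ is contractible, so a model for
$\map(X,\Q_\infty Y)$ does not detect these groups.
\end{example}

Next we construct infinite compressible complexes. Say that $\Sigma^nC$ has
\emph{finite order} if its identity map has finite order in
$[\Sigma^nC,\Sigma^nC]$.

\begin{proposition}\label{prop:cones}
Let $K=K_0\subseteq K_1\subseteq\dots\subseteq K_r$, where $K$ is finite and
connected and $K_{t+1}$ is the mapping cone of a based map $C_t\to K_t$.
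Suppose each $\Sigma^nC_t$ has finite order. Then every homotopy retract
$X$ of $K_r$ is $n$-compressible.
\end{proposition}

\begin{proof}
For any $Y$, a non-empty fibre of $\map(K_{t+1},Y)\to\map(K_t,Y)$ is
equivalent to the based function space $\map_*(\Sigma C_t,Y)$. Thus the
cokernel of $\Pi_n(K_{t+1},Y)\to\Pi_n(K_t,Y)$ embeds in the torsion group
$[\Sigma^nC_t,Y]$.

Let $q\colon K_r\to X$ have a homotopy section, and put $j=q|_K$. The
canonical map $S^n\times K\to W_K$ represents a class
$\kappa\in\Pi_n(K,W_K;ij)$. By the preceding paragraph, $N\kappa$ extends
to a class in $\Pi_n(K_r,W_K;iq)$ for some $N\neq0$. Pulling back along the
section gives a class of degree $N$ in $\Pi_n(X,W_K;i)$. Now apply
Proposition~\ref{prop:degree}.
\end{proof}

\begin{example}
Let $P^m(p)=S^{m-1}\cup_pe^m$ with $p$ an odd prime and $m\geq3$. Its
identity map has order $p$ \cite{Ne}. Let $K$ be any finite connected
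complex, and let $X$ be the mapping cone of any map
$\bigvee_{m\geq3}P^m(p)\to K$. Then $X$ is $2$-compressible, although it
has homology in infinitely many degrees. On the other hand,
Corollary~\ref{cor:homology} shows that none of $\mathbb CP^\infty$,
$\Omega S^3$ and $\bigvee_pP^3(p)$ is $n$-compressible for any $n$.
\end{example}

Among simply connected spaces of finite category,
Proposition~\ref{prop:cones} accounts for all examples. This class includes
the finite dimensional complexes and the suspensions.

\begin{theorem}\label{thm:cat}
Let $X$ be simply connected, and let $n\geq2$.
\begin{enumerate}
\item Suppose $X$ is $n$-compressible. Then there is a rational equivalence
$j\colon K\to X$ from a finite simply connected complex. For every such
$j$, with homotopy fibre $F$, the space $\Sigma^nF$ has finite order.
\item Conversely, suppose that $X$ has finite Lusternik--Schnirelmann
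category, and that $\Sigma^nF$ has finite order for one such $j$. Then $X$
is a retract of the kind described in Proposition~\ref{prop:cones}, and so
is $n$-compressible.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The existence of $j$ follows from Corollary~\ref{cor:homology} and
Lemma~\ref{lem:thin}. Since $W_K$ is simply connected, $j$ induces a weak
equivalence $\map(X,(W_K)_0)\to\map(K,(W_K)_0)$. By
Theorem~\ref{thm:main}, the map $j^*\colon\Pi_n(X,W_K)\to\Pi_n(K,W_K)$ is
then a rational isomorphism. So $N\kappa=j^*c$ for some $c$ and some
$N\neq0$, with $\kappa$ as above. Let
$\phi=\mathrm{pr}\circ w\colon W_K\to X$. As $\phi_*\kappa=0$, we may
normalize $c$ without changing $j^*c$. Then $\phi_*c=0$.

Convert $\phi$ into a fibration. It has the section $i$. So for any space
$Z$ over $X$, the kernel of $\phi_*$ on $\Pi_n(Z,W_K)$ is naturally $\pi_n$
of the space of lifts of $Z\to X$. The homotopy fibre of $\phi$ is the
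homotopy pushout of $*\leftarrow F\to S^n\times F$, which is
$V=S^n\wedge F_+$. The fibration is trivial over the path space
$\mathcal PX$, and hence over $F=K\times_X\mathcal PX$. The kernel of
$\phi_*$ for $Z=F$ is thereby identified with $[S^n\wedge F_+,V]$, and the
restriction of $\kappa$ with the identity of $V$.

The restriction of $c$ to $F$ factors through the contractible space
$\mathcal PX$. Hence $N\cdot1_V$ factors up to homotopy through the
projection $V\to S^n$. But $V\simeq S^n\vee\Sigma^nF$ as a suspension, and
this projection is trivial on the second summand. So $N$ annihilates the
identity of $\Sigma^nF$.

(2) Apply Ganea's construction \cite{Ga} repeatedly to $j$. It gives maps
$K_t\to X$ with homotopy fibres $F_t$, where $K_0=K$, the space $K_{t+1}$
is the mapping cone of $F_t\to K_t$, and
$F_{t+1}\simeq\Sigma F_t\wedge\Omega X$. Every $\Sigma^nF_t$ has finite
order. The same construction applied to $*\to X$ gives the Ganea
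fibrations, and by naturality these map to the $K_t$ over $X$. The $r$th
Ganea fibration has a section when $r$ is at least the category of $X$. So
$K_r\to X$ has a homotopy section.
\end{proof}

Our last example shows that compressibility is not detected by the order of
$\Sigma X$, nor by the components of the constant maps.

\begin{example}
Let $X=\Omega P^m(p)$, with $p\geq5$ and $m\geq4$. This space is simply
connected and of finite type. By the James splitting, $\Sigma X$ is a wedge
of suspensions of smash powers of $P^{m-1}(p)$, and so has order $p$. Hence
$[\Sigma^kX,Y]$ is a torsion group for all $k\geq2$ and all $Y$. The
evaluation fibration of a constant map has a section. It follows that, for
a constant map to any target, every $\Phi_k$ is an isomorphism.

However, $*\to X$ is a rational equivalence with homotopy fibre
$\Omega^2P^m(p)$. The integral homology of this fibre has torsion of
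arbitrarily large order \cite{CMN1}. By Theorem~\ref{thm:cat}(1), $X$ is
not $n$-compressible for any $n$. Proposition~\ref{prop:degree}, with $K$ a
point, locates the failure. For the inclusion $i\colon X\to X\vee S^n$, the
left side of \eqref{eq:eval} is zero in degree $n$, while the right side is
$\Q$.
\end{example}

\begin{remark}
Two questions remain open here. We have not proved the converse to
Theorem~\ref{thm:main} for domains that are not simply connected; only
Lemma~\ref{lem:thin} and the test map built from it use that hypothesis.
Also, Theorem~\ref{thm:converse} shows that an $n$-compressible simply
connected complex is $(n+1)$-compressible, and we do not know whether the
reverse implication holds.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:model}}

Write $A_k=A(\Delta^k)$ and $\langle B\rangle=\Hom(B,A_\bullet)$. Let
$\Lambda(s)$ be the exterior algebra on a cocycle of degree one. Put
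$S^1=\Delta^1/\partial\Delta^1$. We use three facts about a cofibrant
algebra $B$ with $H^0(B)=\Q$.

\smallskip
(a) \emph{The simplicial set $\langle B\rangle$ is a Kan complex. If $Z$ is
simply connected of finite rational type and $B\to A(Z)$ is a
quasi-isomorphism, then the adjoint $Z\to\langle B\rangle$ is a
rationalization.} See \cite[Secs.8,11]{BG}.

\smallskip
(b) \emph{The functor $\Der(B,-)$ preserves surjections and
quasi-isomorphisms of DG modules.} Indeed, a Sullivan model
$\Lambda V\to B$ extends to a surjective quasi-isomorphism
$B'=\Lambda V\otimes\Lambda(U\oplus dU)\to B$. This has a section, since
$B$ is cofibrant. So $\Der(B,-)$ is a retract of $\Der(B',-)$, which is
represented by the semifree module of K\"ahler differentials of $B'$.

\smallskip
(c) \emph{The map $\Hom(B,\Lambda(s)\otimes A_\bullet)\to\langle B\rangle$
given by $s\mapsto0$ is a Kan fibration. The map
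\[
\Hom(B,\Lambda(s)\otimes A_\bullet)\longrightarrow
\Hom(B,A(S^1\times\Delta^\bullet))=\langle B\rangle^{S^1}
\]
given by $s\mapsto dt$ is a weak equivalence over and under
$\langle B\rangle$.} For the first statement see \cite[Sec.5]{BG}. For the
second, $\Lambda(s)\otimes A_\bullet\to A(S^1\times\Delta^\bullet)$ is a
degreewise quasi-isomorphism of simplicial resolutions: both sides are
homotopically constant, and their matching maps are surjective. Since $B$
is cofibrant, $\Hom(B,-)$ takes such a map to a weak equivalence
\cite[Sec.16.5]{Hi}.

\subsection*{The fibrewise rationalization}
With $Z$ running through the finite connected simplicial subsets of
$\widetilde Y$, put
\[
R=\colim_Z\langle\M(Z)\rangle,\qquad
T=\colim_Z\Hom\big(\M(Z),\Lambda(s)\otimes A_\bullet\big).
\]
These are Kan complexes with $\Gamma$-actions, and there is an equivariant
map $\eta\colon\widetilde Y\to R$. Since $\widetilde Y$ is a simply
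connected Kan complex, we can attach finitely many triangulated discs to a
given $Z$ and obtain a factorization $Z\to L\to Z'$. Here $L$ is finite and
simply connected, and $Z'\supseteq Z$ is a larger finite connected subset
of $\widetilde Y$. Apply (a) to these complexes $L$. Homotopy groups
commute with filtered colimits, so $\eta$ is a rationalization.

Let $E$ be the contractible Kan complex whose $k$-simplices are the
$(k+1)$-tuples of vertices of $\widetilde Y$. The group $\Gamma$ acts
freely on $E$. Put $Y_0=(E\times R)/\Gamma$. The equivariant map
$\widetilde Y\to E\times R$ induces $\rho$. All of this is functorial for
based maps, which proves (1).

\subsection*{Loops as derivations}
Write $\map^\Gamma$ for spaces of equivariant maps. The action on
$\widetilde X$ is free. Hence $\map^\Gamma(\widetilde X,-)$ preserves Kan
fibrations, and also weak equivalences between Kan complexes. The map
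$\map^\Gamma(\widetilde X,E\times R)\to\map(X,Y_0)$ is a covering of a
union of components, and $\map^\Gamma(\widetilde X,E)$ is contractible.
Therefore
\[
\Pi_n(X,Y_0;\rho f)\cong
\pi_n\big(\map^\Gamma(\widetilde X,R),\eta\tilde f\big),\qquad n\geq2.
\]

Pass to the colimit in (c). Then $T\to R$ is a Kan fibration, and
$T\to R^{S^1}$ is an equivariant weak equivalence over and under $R$. So
the fibre $V_\bullet$ of
$\map^\Gamma(\widetilde X,T)\to\map^\Gamma(\widetilde X,R)$ over
$\eta\tilde f$ maps by a based weak equivalence to the loop space of
$\map^\Gamma(\widetilde X,R)$ at $\eta\tilde f$. Thus
\begin{equation}\label{eq:V}
\Pi_n(X,Y_0;\rho f)\cong\pi_{n-1}(V_\bullet).
\end{equation}

Filtered colimits commute with finite limits. So an element of $\Der(f)$ is
the same as a family of elements $\theta_\sigma\in\D(\tilde f\sigma)$,
indexed by the simplices $\sigma$ of $\widetilde X$ and compatible with
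simplicial operators and with $\Gamma$. In particular, $\Der$ takes
colimits of simplicial sets over $Y$ to limits.

An algebra map $\M(Z)\to\Lambda(s)\otimes A_k$ has the form
$\varphi+s\theta$, where $\varphi$ is an algebra map and $\theta$ is a
$\varphi$-derivation of degree one with $\delta\theta=0$. Consider the
simplicial chain complex
\[
C^k=\Der\big(X\times\Delta^k\to X\xrightarrow{f}Y\big),
\]
and let $\mathcal Z_m^\bullet$ and $\mathcal B_m^\bullet$ be its cycles and
boundaries of degree $m$. The two preceding observations identify
$V_\bullet$ with the simplicial vector space $\mathcal Z_1^\bullet$.

\subsection*{The homotopy groups of $V_\bullet$}
We use an argument of Cartan \cite{Ca}. First, restriction
$\Der(f)\to\Der(f|_{X'})$ is surjective for every $X'\subseteq X$. By
induction over skeleta it suffices to treat
$\partial\Delta^m\subseteq\Delta^m$. There $f$ lifts to $\widetilde Y$, and
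the claim follows from (b) and the surjectivity of
$A_m\to A(\partial\Delta^m)$. Apply this to
$X\times\partial\Delta^k\subseteq X\times\Delta^k$. We see that each
simplicial vector space $C_m^\bullet$ is contractible.

Second, $C^0\to C^k$ is a quasi-isomorphism. When $X$ is a simplex, this
follows from (b). As functors of $X$ over $Y$, both sides take colimits to
limits and inclusions to surjections. The five lemma and induction on
dimension then give the claim for finite dimensional $X$. The Milnor
sequence for the skeleta gives it in general. Hence the simplicial vector
space $H_m(C^\bullet)$ is constant, with value $H_m(\Der(f))$.

Now use the exact sequences
\[
0\to\mathcal Z_{m+1}^\bullet\to C_{m+1}^\bullet\to\mathcal B_m^\bullet\to0,
\qquad
0\to\mathcal B_m^\bullet\to\mathcal Z_m^\bullet\to H_m(C^\bullet)\to0.
\]
They give $\pi_0(\mathcal B_m^\bullet)=0$, so that
$\pi_0(\mathcal Z_m^\bullet)=H_m(\Der(f))$. For $k\geq1$ they give
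\[
\pi_k(\mathcal Z_m^\bullet)\cong\pi_k(\mathcal B_m^\bullet)\cong
\pi_{k-1}(\mathcal Z_{m+1}^\bullet).
\]
Therefore $\pi_{n-1}(V_\bullet)\cong H_n(\Der(f))$. Each step is natural in
$X$ and $Y$. Together with \eqref{eq:V}, this proves (2).

\subsection*{Covers of finite rational type}
Let $B$ be as in (3). Repeat the argument with $R=\langle B\rangle$ and
$T=\Hom(B,\Lambda(s)\otimes A_\bullet)$, omitting the colimits. By (a),
$(E\times\langle B\rangle)/\Gamma$ is again a fibrewise rationalization of
$Y$. It is therefore equivalent to $Y_0$ under $Y$, by obstruction theory
with local coefficients. The complex that now appears in place of $\Der(f)$
is $\Der(B,A(\widetilde X))^\Gamma$.

Finally, suppose $X$ and $Y$ are simply connected of finite type, and take
$B=\M_Y$. The argument applies to any map $X\to\langle\M_Y\rangle$. We use
the adjoint of $\M_Y\xrightarrow{\M_f}\M_X\to A(X)$, which is homotopic to
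the composite of $f$ with the rationalization of $Y$. By (b), the map
$\Der(\M_Y,\M_X;\M_f)\to\Der(\M_Y,A(X))$ is a quasi-isomorphism. The
truncation of the derivation complex made in \cite{LS} does not affect
homology in degrees at least two. All these comparisons commute with
restriction to the basepoint, and (3) follows.\qed

\end{document}
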